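# The exact range of validity of the small-increment test for pure jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing, Kong and Liu (2012) test for a Brownian component by counting small increments at two frequencies. Their limit theorem assumes a one-dimensional diffusion with independent stable-like jumps. We extend it to Itô semimartingales with stochastic or rough volatility and dependent jumps of unspecified form. For each modulus controlling the volatility and the small jumps, we give necessary and sufficient conditions on the threshold for the law of large numbers, the central limit theorem and a Poisson limit. In particular, the theorem fails for some continuous martingales with continuous, positive volatility. We also obtain the limit distribution under pure jump alternatives.

## 1. Introduction

Whether a price process needs a Brownian component, or can be described by jumps alone, is a basic question of model choice for high-frequency data. Let $Y$ be an Itô semimartingale on $[0,T]$, on a filtered space satisfying the usual conditions. Denote its spot variance by $c_t$, its jump kernel by $F_t(dy)$, and its drift for the truncation $y1_{\{|y|\le1\}}$ by $b_t$. The hypotheses are
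$$H_0:\ \int_0^Tc_t\,dt>0,\qquad H_1:\ \int_0^Tc_t\,dt=0 .$$

Jing, Kong and Liu (2012), hereafter JKL, count the increments below $\alpha\Delta_n^\varpi$ at two frequencies and take the ratio. Their Theorem 1 states the limit of this ratio, and a central limit theorem (CLT) under $H_0$ for $\varpi>\beta-1/2$. It requires that the continuous part be a one-dimensional diffusion independent of the jumps, and that the small jumps be stable-like with index $\beta$. Kong, Liu and Jing (2015) observed that this excludes the Heston model, and that the test breaks down if the volatility vanishes on a subinterval. They turned to a different statistic.

One would like the JKL theorem to hold for every Itô semimartingale with nonvanishing volatility. We show that it does not, and we locate the boundary.

- One modulus $\omega$, bounding the oscillation of $c$ and the variance of the small jumps, replaces all the structural assumptions (Theorem 1).
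- The conditions of Theorem 1 are necessary for every $\omega$, both among continuous martingales and among processes with constant volatility (Theorem 2). For power thresholds, the law of large numbers holds throughout the class exactly when $\omega(s)\log(1/s)\to0$.
- The same limit theorems hold for locally stable pure jump processes with stochastic scale (Theorem 3). A variant of the test allows the volatility to vanish (Corollary 2).

Section 2 introduces the statistics, Section 3 states the results, Section 4 reviews other work, and Section 5 discusses limitations. Proofs are in the Appendix.

We observe $Y_{i\Delta_n}$, $0\le i\le n$, with $\Delta_n=T/n$. The symbols $\mathcal N,\mathcal N'$ denote independent standard normal variables, independent of the underlying $\sigma$-field.

## 2. Test statistics

### 2.1. A simple motivating example

Let $Y=W+S$, where $W$ is a Brownian motion and $S$ is an independent stable process with $Ee^{i\xi S_t}=e^{-t|\xi|^\beta}$. As $r,\Delta\to0$, Fourier inversion gives
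$$P(|Y_\Delta|\le r\sqrt\Delta)=\sqrt{2/\pi}\;r\Big\{1-(1+o(1))\Big(\frac{r^2}6+E|\mathcal N|^\beta\Delta^{1-\beta/2}\Big)\Big\}.\tag{2.1}$$
The number of small increments thus has two relative biases, from the width of the window and from the jumps. Both must be small compared with its relative standard deviation, which has order $(nr)^{-1/2}$.

A general semimartingale has a third bias. Shortly before a sampling time, its characteristics can react to whether the current increment is near zero. They can do so at every time scale between the squared threshold and $\Delta$, and the effects add up.

### 2.2. Test statistics

Fix an integer $k\ge2$, a number $\ell>0$ and thresholds $u_n>0$. Put
$$U_n=\sum_{i=1}^n1\{|Y_{i\Delta_n}-Y_{(i-1)\Delta_n}|\le u_n\},\qquad U_n'=\sum_{j=1}^{[n/k]}1\{|Y_{jk\Delta_n}-Y_{(j-1)k\Delta_n}|\le\ell u_n\},$$
and $V_n=U_n/U_n'$, with $V_n=\infty$ if $U_n'=0$. JKL take $u_n=\alpha\Delta_n^\varpi$ with $\varpi>1/2$ and $\ell=k^\varpi$. Their CLT is for $k=2$.

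## 3. Main results

### 3.1. Model assumptions

A *modulus* is a positive nondecreasing function $\omega$ with $\omega(0+)=0$ such that $\omega(s)/s^a$ is nonincreasing for some $a\in(0,1/2)$.

**Assumption 1.** For some constant $L$, all $t$ and all $0<s\le1$,
$$|b_t|\le L,\qquad L^{-1}\le c_t\le L,$$
$$E[(c_{t+s}-c_t)^2\mid\mathcal F_t]\le L^2\omega(s)^2,\qquad\int(y^2\wedge s)F_t(dy)\le L\omega(s).$$

The limit theorems below extend to any process that coincides, together with $c$ and with probability arbitrarily close to one, with a process satisfying the assumption. The usual localization [Jacod and Protter (2012), Section 4.4] therefore covers the following models, with $\omega(s)=s^a$, $a<1/2$ and $a\le1-\beta/2$.

- The drift is locally bounded and $\inf_tc_t>0$.
- The variance is an Itô semimartingale with locally bounded characteristics, or has $a$-Hölder paths.
- The quantity $\sup_{h\le1}h^\beta F_t(|y|>h)$ is locally bounded.

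Logarithmic moduli also admit jumps of Blumenthal–Getoor index 2. No independence is assumed.

### 3.2. Asymptotic results

Define
$$r_n=\frac{u_n}{\sqrt{\Delta_n}},\qquad\lambda_n=\frac{r_n}{\Delta_n},\qquad D_n=\int_{u_n^2}^{\Delta_n}\frac{\omega(s)}s\,ds,$$
$$\rho=\frac{k^{3/2}}\ell,\qquad\kappa=1\{\ell\ne\sqrt k\},\qquad\Lambda=\sqrt{\frac2\pi}\int_0^T\frac{dt}{\sqrt{c_t}}.$$

**Theorem 1.** *Suppose that Assumption 1 holds, $r_n\to0$ and $D_n\to0$.*

1. *If $\lambda_n\to\infty$, then $U_n/\lambda_n\to^P\Lambda$ and $V_n\to^P\rho$.*
2. *If also $\sqrt{\lambda_n}(D_n+\kappa r_n^2)\to0$, then, stably in law,*
$$\sqrt{\lambda_n}(V_n-\rho)\to\sqrt{\frac{\rho^2(1+\rho)}\Lambda}\;\mathcal N,\qquad Z_n:=\frac{U_n-\rho U_n'}{\sqrt{U_n+\rho^2U_n'}}\to\mathcal N .$$
3. *If $\lambda_n\to\lambda<\infty$, then $(U_n,U_n')$ converges stably to a pair of conditionally independent Poisson variables with means $\lambda\Lambda$ and $\lambda\Lambda/\rho$.*

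For the converse, consider two subclasses of the processes satisfying Assumption 1.

**(C)** Continuous martingales $\int\sqrt{c}\,dW$ with $1/2\le c\le1$ and $|c_t-c_s|\le\omega(|t-s|)$ on every path.

**(J)** Martingales with $c\equiv1$ and symmetric jump kernels satisfying $\int(y^2\wedge s)F_t(dy)\le\omega(s)$.

**Theorem 2.** *Let $\omega$ be any modulus, $r_n\to0$ and $\lambda_n\to\lambda\in(0,\infty]$.*

1. *If $D_n\not\to0$, each of (C) and (J) contains a process for which $V_n\to^P\rho$ fails (when $\lambda=\infty$) or the Poisson limit fails (when $\lambda<\infty$).*
2. *If $\lambda=\infty$ and $\sqrt{\lambda_n}(D_n+\kappa r_n^2)\not\to0$, each contains a process for which the CLT of Theorem 1(2) fails.*

*These processes do not depend on $n$.*

**Corollary 1.** *Let $u_n=\alpha\Delta_n^\varpi$, $\varpi>1/2$ and $\ell=k^\varpi$.*

1. *For $\varpi<3/2$, $V_n\to^Pk^{3/2-\varpi}$ for all processes satisfying Assumption 1 if and only if $\omega(s)\log(1/s)\to0$ as $s\to0$. For $\varpi=3/2$, the same condition characterizes the Poisson limit.*
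2. *For $\omega(s)=s^a$, the CLT holds for all these processes if and only if*
$$\max\{7/10,\ 3/2-2a\}<\varpi<3/2 .$$
*With $\ell=\sqrt k$ instead, the restriction $\varpi>7/10$ disappears.*

**Remark 1.** For $a=1-\beta/2$, the bound $\varpi>3/2-2a$ is the JKL condition $\varpi>\beta-1/2$. The other two restrictions are missing from their statement and are needed even for Brownian motion. At their suggested value $\varpi=3/2$, with $\alpha$ fixed, the limit is Poisson. The logarithmically growing $\alpha$ used in their simulations is covered by Theorem 1(2).

### 3.3. Asymptotic power

Let $\beta\in(0,2)$ and $\Theta=[L^{-1},L]^2$, restricted to its diagonal if $\beta=1$. For $\theta\in\Theta$, let $S^\theta$ be the strictly stable process, without drift if $\beta=1$, whose Lévy measure is
$$\nu_\theta(dy)=(\theta^+1_{\{y>0\}}+\theta^-1_{\{y<0\}})|y|^{-1-\beta}dy .$$
Write $p_\theta$ for the density of $S_1^\theta$. It is positive at zero.

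**Assumption 2.** We have $c\equiv0$. There are $a\in(0,1)$ and a progressive $\Theta$-valued process $\theta_t$ such that, for $0<s,h\le1$,
$$E[|\theta_{t+s}-\theta_t|^2\mid\mathcal F_t]\le L^2s^{2a},$$
$$h^{\beta-1}|b_t(h)|+h^\beta\int\Big(1\wedge\frac{y^2}{h^2}\Big)|F_t-\nu_{\theta_t}|(dy)\le Lh^{a\beta}.$$
Here $b_t(h)$ is the drift of $Y$ minus that of $S^{\theta_t}$, both for the truncation $y1_{\{|y|\le h\}}$.

When $a<1-1/\beta$, the bound on $b_t(h)$ follows from the bound on the kernel if $b$ is bounded.

**Theorem 3.** *Under Assumption 2, set*
$$r_n=u_n\Delta_n^{-1/\beta},\quad\lambda_n=r_n/\Delta_n,\quad\rho=k^{1+1/\beta}/\ell,\quad\kappa=1\{\ell\neq k^{1/\beta}\},\quad\Lambda=2\int_0^Tp_{\theta_t}(0)\,dt .$$
*Let $D_n$ equal $\Delta_n^a$ if $\beta>1$, $\Delta_n^a\log(1/r_n)$ if $\beta=1$, and $\Delta_n^ar_n^{\beta-1}$ if $\beta<1$. If $r_n\to0$ and $D_n\to0$, all three parts of Theorem 1 hold with these definitions. If $r_n\to\infty$, or if $r_n$ is constant and $\ell=k^{1/\beta}$, then $V_n\to^Pk$.*

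The next test requires no knowledge of $\beta$ or $\omega$. Take
$$u_n=\Delta_n^{3/2}\log n,\qquad\ell=k^{3/2},\qquad Z_n=\frac{U_n-U_n'}{\sqrt{U_n+U_n'}},$$
with $0/0=0$. For an interval $I$, compute $Z_n(I)$ in the same way from the blocks $[(j-1)k\Delta_n,jk\Delta_n]$ contained in $I$. Let $Z_n^*$ be the minimum of $Z_n(I)$ over $I=[(i-1)T/m,iT/m]$, $1\le i\le m\le\log n$. Let $P(\mathcal N>z_\varepsilon)=\varepsilon$.

**Corollary 2.** *In parts 1 and 2, suppose that $\omega(s)\log^{3/2}(1/s)\to0$.*

1. *Under Assumption 1, $P(Z_n>z_\varepsilon)\to\varepsilon$.*
2. *If $c$ is right-continuous and Assumption 1 holds without the lower bound on $c$, then*
$$\limsup_nP\Big(Z_n^*>z_\varepsilon,\ \int_0^Tc_t\,dt>0\Big)\le\varepsilon P\Big(\int_0^Tc_t\,dt>0\Big).$$
3. *Suppose that Assumption 2 holds, with $a>(3/2-1/\beta)(1-\beta)$ if $2/3<\beta<1$. Then $Z_n$ and $Z_n^*$ tend to $+\infty$ in probability.*

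The extra condition in part 3 holds whenever $a>0.051$.

## 4. A review of other approaches

The tests of Aït-Sahalia and Jacod (2010) and Cont and Mancini (2011) need jumps of finite variation for their null distributions. Todorov and Tauchen (2014) use the empirical distribution of devolatilized increments.

Kong, Liu and Jing (2015) allow infinite variation. They assume that the volatility is an Itô semimartingale and that the jumps are stable-like up to a part of finite variation. After localization, the null class in Corollary 2(2) contains theirs. It also includes rough volatility and jumps with no stable structure. Their statistic, a difference of two estimators with the same bias, has rate $\sqrt n$. No such rate is claimed here, and their class of alternatives differs from ours.

Bandi, Pirino and Renò (2017) develop limit theory for the fraction of returns below a shrinking threshold, as a measure of price staleness. We claim no priority for using such counts beyond diffusion models. Nor do we claim the exponent $7/10$, which to our recollection appears in their conditions.

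Our proofs use several known ideas.

- Freezing the coefficients shortly before the terminal time is the method of Fournier and Printems (2010) and Debussche and Fournier (2013). We repeat it at all dyadic scales. Dini integrals are familiar from the parametrix method for parabolic equations.
- Gurel-Gurevich, Peres and Zeitouni (2014) and Armstrong and Zeitouni (2016) show that a martingale can be steered toward a small target through its variance. Theorem 2 uses a perturbative form of this effect.
- The exponential martingale argument for stable convergence is standard; see Jacod and Shiryaev (2003).

## 5. Discussion

Theorems 1 and 2 determine, for each modulus, the thresholds at which the two-scale count has its nominal limit under the null. They concern this statistic and give no lower bound for other tests. We do not prove that the conditions of Theorem 3 are necessary. Microstructure noise and finite-sample behavior are not studied.

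## Appendix

We treat both assumptions together.

- Under Assumption 1, put $\gamma=2$, $\theta_t=c_t$, $\Theta=[L^{-1},L]$, $\nu_\theta=0$ and $S^\theta=\sqrt\theta W$.
- Under Assumption 2, put $\gamma=\beta$ and $\omega(s)=s^a$.

In both cases $p_\theta$ is the density of $S_1^\theta$, $\Pi_\theta(x)=P(|S_1^\theta|\le x)$, and $\Lambda=2\int_0^T p_{\theta_t}(0)dt$. Constants $C$ may change from line to line. We write $E_t$ and $P_t$ for conditioning on $\mathcal F_t$.

### A.1. Proof of Theorem 1

Let $\xi_j$ and $\xi_j'$ be the contributions of the $j$th block to $U_n$ and $U_n'$. Let $E^j$ denote conditional expectation at the start of this block, and $\theta^j$ the value of $\theta$ there. Put
$$A_n=\sum_jE^j\xi_j,\qquad A_n'=\sum_jE^j\xi_j'.$$
The fewer than $k$ increments outside complete blocks are ignored. By Lemma 2 below, they contribute zero with probability $1-O(r_n)$.

**Proposition 1.** *Under either assumption, let $r_n\to0$ and $D_n\to0$. Uniformly in $j$ and in the sample point,*
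$$E^j\xi_j=k\Pi_{\theta^j}(r_n)+O(r_nD_n),\qquad E^j\xi_j'=\Pi_{\theta^j}(\ell k^{-1/\gamma}r_n)+O(r_nD_n).\tag{A.1}$$
*Moreover,*
$$A_n/\lambda_n\to^P\Lambda,\qquad A_n'/\lambda_n\to^P\Lambda/\rho,\qquad|A_n-\rho A_n'|\le C\lambda_n(D_n+\kappa r_n^2).\tag{A.2}$$
*If $\lambda_n\to\infty$, then stably*
$$\lambda_n^{-1/2}(U_n-A_n,\,U_n'-A_n')\to(\sqrt\Lambda\,\mathcal N,\sqrt{\Lambda/\rho}\,\mathcal N').\tag{A.3}$$
*If $\lambda_n\to\lambda<\infty$, the Poisson limit of Theorem 1(3) holds. The same is true for the blocks in a fixed subinterval, with the integral defining $\Lambda$ restricted to it.*

Theorem 1 follows from the proposition and the identity
$$U_n'(V_n-\rho)=(U_n-A_n)-\rho(U_n'-A_n')+(A_n-\rho A_n').$$
We prove the proposition through three lemmas.

Let $\mathcal L_\theta$ be the generator of $S^\theta$, which is linear in $\theta$, and let $G_t=F_t-\nu_{\theta_t}$. The drift term in Itô's formula for $g(Y_t)$ is $(\mathcal L_{\theta_t}+\mathcal R_t)g(Y_t)$, where for any $h>0$
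$$\mathcal R_tg(x)=b_t(h)g'(x)+\int\{g(x+y)-g(x)-yg'(x)1_{\{|y|\le h\}}\}G_t(dy).$$
Consider an interval of length $\Delta$, shifted to $[0,\Delta]$, and put $\bar h=\Delta^{1/\gamma}$. Suppose that on this interval, for $s\le\Delta$ and $h\le\bar h$,
$$E_t|\theta_{t+s}-\theta_t|^2\le\omega(s)^2,\qquad h^{\gamma-1}|b_t(h)|+h^\gamma\int\Big(1\wedge\frac{y^2}{h^2}\Big)|G_t|(dy)\le\omega(h^\gamma).\tag{A.4}$$
Both assumptions give (A.4) for $\Delta\le1$, with $\omega$ multiplied by a constant. Only the drift under Assumption 1 needs checking. Since $a<1/2$,
$$h|b_t(h)|\le Lh+h\int_{h<|y|\le1}|y|F_t(dy)\le Lh+C\sum_{m\ge0}2^{-m}\omega(4^mh^2)\le C\omega(h^2).$$

Fix $q\ne1$ with $0<q\le\min\{\gamma(1-a),(1+\gamma)/2\}$, and put $\bar q=q\wedge1$. Under Assumption 1 we take $q>1$. Define
$$w(x)=(1+x^2)^{-(1+\gamma)/2},\qquad e_h(x)=(1+|x|/h)^{-q}+(h/\bar h)^{\bar q},$$
$$\|g\|_h=\max_{0\le i\le2}\sup_x\frac{h^i|g^{(i)}(x)|}{w(x/h)}.$$
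Note that $\sqrt{w(x/h)}\le Ce_h(x)$. A *bump* is a smooth function $f$ supported in $[-1,1]$. Constants may depend on its $C^2$ norm.

**Lemma 1.**

1. *Uniformly on $\Theta$, $|p_\theta^{(i)}|\le Cw$ for $i\le2$, and $|p_\theta-p_{\theta'}|\le C|\theta-\theta'|$.*
2. *$|\mathcal L_\theta g(x)|\le C|\theta|\,\|g\|_hh^{-\gamma}w(x/h)$, also when $\theta$ is a difference of two parameters.*
3. *For $h\le\bar h$, $|\mathcal R_tg(x)|\le C\|g\|_hh^{-\gamma}\omega(h^\gamma)e_h(x)$.*
4. *For a bump $f$, let $g_{\theta,s}(x)=Ef((x+S_s^\theta)/v)$ and $h=v\vee s^{1/\gamma}$. Then*
$$\|g_{\theta,s}\|_h\le Cv/h,\qquad|g_{\theta,s}(x)-g_{\theta',s}(x)|\le C|\theta-\theta'|(v/h)w(x/h).$$

*Proof.* Parts 1 and 2 are immediate for $\gamma=2$, so let $\gamma<2$ in proving them.

(1) Split $S_1^\theta$ into its jumps larger than one and the rest. The characteristic function of the rest is a Schwartz function, uniformly in $\theta$, and hence so is its density. The large jumps are compound Poisson with Lévy density at most $Cw$. Since $w*w\le Cw$, the derivative bounds follow. The Lipschitz bound follows by Fourier inversion.

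(2) By scaling take $h=1$. Use Taylor's formula for $|y|\le1$ and $w*w\le Cw$ for $|y|>1$.

(3) Put $R=\bar h\wedge(h\vee|x|/2)$. If $|y|\le R$, then $w((x+y)/h)\le Cw(x/h)$. By (A.4), all terms except $\int_{|y|>R}g(x+y)G_t(dy)$ are therefore at most $C\|g\|_hh^{-\gamma}\omega(h^\gamma)w(x/h)$. For the remaining term, use
$$|G_t|(|y|>R)\le R^{-\gamma}\omega(R^\gamma)\le h^{-\gamma}\omega(h^\gamma)(h/R)^q\le Ch^{-\gamma}\omega(h^\gamma)e_h(x).$$

(4) If $s^{1/\gamma}\ge v$, put the derivatives on the density and use part 1. Otherwise put them on $f$, and use $P(|x+S_s^\theta|\le v)\le Cw(x/v)$, which also follows from part 1. Finally, the derivative of $g_{\theta,s}$ in the direction $\theta'-\theta$ is $s\mathcal L_{\theta'-\theta}g_{\theta,s}$, as the Fourier transform shows. Part 2 gives the last bound. ∎

For $0<u\le\bar h$, set
$$D=\int_{u^\gamma/2}^\Delta\omega(s)\Big(\frac\Delta s\Big)^{(1-\bar q)/\gamma}\frac{ds}s,\qquad\psi(h)=\max\{h,\ u(h/u)^{\bar q/2}\}.$$
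Thus $\psi(h)=h$ for $h\ge u$. Since $\omega(2s)\le2\omega(s)$, both $\omega(\Delta)$ and $\omega(u^\gamma)(\bar h/u)^{1-\bar q}$ are at most $CD$.

**Lemma 2.** *There are $C$ and $D_0>0$, depending only on $\gamma,q,\Theta$, such that the following hold under (A.4) when $D\le D_0$. Let $z$ be $\mathcal F_0$-measurable.*

1. *$P_0(|Y_\Delta-z|\le h)\le C\psi(h)/\bar h$ for all $h>0$.*
2. *$P_0(|Y_\Delta-z|\le u)$ differs by at most $CDu/\bar h$ from $P(|x+\bar hS_1^\theta|\le u)$, evaluated at $x=Y_0-z$ and $\theta=\theta_0$.*
3. *For each bump $f$, there is a bounded martingale $M$ with $M_0=0$ and absolutely continuous angle bracket such that*
$$E\{f((Y_\Delta-z)/u)-M_\Delta\}^2\le C_f(D+u/\bar h)\,u/\bar h .$$

*Proof.* Replace $Y$ by $Y-z$. It suffices to prove unconditional bounds, since these can be applied under $P(\cdot\mid A)$ for every $A\in\mathcal F_0$ of positive probability. Fix $h_*>0$ and put
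$$K=\sup\Big\{\frac{t^{1/\gamma}P(|Y_t-x|\le h)}{\psi(h)}:\ 0<t\le\Delta,\ x\in\mathbb R,\ h\ge h_*\Big\}\le\frac{\bar h}{h_*}.$$

*Step 1: freezing.* Let $t\le\Delta$ and $h_*\le v\le t^{1/\gamma}$. Put $s_j=2^{-j}t$ and $h_j=s_j^{1/\gamma}$, and let $J$ be the last index with $h_J\ge v$. Set $t_j=t-s_j$ for $j\le J$, and $t_{J+1}=t$.

On $[t_j,t_{j+1}]$, apply Itô's formula to $g_s^j(Y_s)$, where $g_s^j=g_{\theta_{t_j},t-s}$. Summing over $j$ gives
$$f(Y_t/v)=g_{\theta_0,t}(Y_0)+M_t+\sum_{j=0}^JR_j.\tag{A.5}$$
Here $M$ is a bounded martingale with absolutely continuous angle bracket, and
$$R_j=\int_{t_j}^{t_{j+1}}(\mathcal L_{\theta_s-\theta_{t_j}}+\mathcal R_s)g_s^j(Y_s)\,ds+(g^{j+1}_{t_{j+1}}-g^j_{t_{j+1}})(Y_{t_{j+1}}).$$
The last term is absent for $j=J$. Lemma 1 gives $|R_j|\le Cv/h_j$, so $\sum_j|R_j|\le C$.

Write $w_s=w(Y_s/h_j)$ and $m_j=\sup_{t_j\le s\le t_{j+1}}Ee_{h_j}(Y_s)$. Lemma 1 also gives
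$$E|R_j|\le C\frac v{h_j}\Big\{\sup_{t_j\le s\le t_{j+1}}E[|\theta_s-\theta_{t_j}|w_s]+\omega(s_j)m_j\Big\}.$$

*Step 2: separating $\theta$ from $Y$.* Itô's formula, Lemma 1(2)–(3) and Gronwall's inequality yield, for $t_j\le s\le t_{j+1}$,
$$E_{t_j}w_s\le C(w_{t_j}+B),\qquad B=\frac{\omega(s_j)}{s_j}\int_{t_j}^{t_{j+1}}E_{t_j}e_{h_j}(Y_{s'})\,ds'.$$
If $B\le w_{t_j}$, use Cauchy–Schwarz, (A.4) and $w\le1$. If $B>w_{t_j}$, use the boundedness of $\theta$. In either case,
$$E_{t_j}[|\theta_s-\theta_{t_j}|w_s]\le C\omega(s_j)\sqrt{w_{t_j}}+CB .$$
Consequently $E|R_j|\le C(v/h_j)\omega(s_j)m_j$.

*Step 3: summing over scales.* For $j\ge1$ we have $t_j\ge t/2$. A dyadic decomposition in space gives
$$m_j\le C(1+K)\sum_{m\ge0}2^{-mq}\min\{1,\psi(2^mh_j)/h_0\}+(h_j/h_0)^{\bar q}.$$
If $q>1$, the sum is at most $C\psi(h_j)/h_0$. If $q<1$, the terms with $2^mh_j<u$ obey this bound, and the others total at most $C(h_j/h_0)^q$. Hence
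$$m_j\le C(1+K)\{\psi(h_j)/h_0+(h_j/h_0)^{\bar q}\}.$$
This also holds trivially for $j=0$.

Up to the factor $C(1+K)$, the indices with $h_j\ge u$ contribute to $\sum_jE|R_j|$ at most
$$\frac v{h_0}\sum_{h_j\ge u}\omega(s_j)(\bar h/h_j)^{1-\bar q}\le\frac{CDv}{h_0}.$$
The indices with $v\le h_j<u$ contribute at most
$$\frac{\omega(u^\gamma)(\bar h/u)^{1-\bar q}}{h_0}\sum_{v\le h_j<u}\frac v{h_j}\psi(h_j)\le\frac{CD\psi(v)}{h_0},$$
because the last sum is geometric. We conclude that
$$\sum_jE|R_j|\le C(1+K)D\psi(v)/t^{1/\gamma}.\tag{A.6}$$
The same bound holds for $Y-x$, for every $x$.

*Step 4: conclusion.* Take $f\ge1_{[-1/2,1/2]}$ and $v=2h$ in (A.5)–(A.6). If $2h>t^{1/\gamma}$, bound the probability by one instead. This gives $K\le C+C(1+K)D$. Since $K$ is finite, $K\le C$ when $D_0$ is small, uniformly in $h_*$. Part 1 follows. In particular, $Y_\Delta$ has no atoms.

For part 2, take a smooth nondecreasing $\chi$ equal to zero on $(-\infty,1/4]$ and to one on $[1/2,\infty)$. The functions $\chi_l(x)=\chi(2^l(1-|x|/u))$ increase to $1_{(-u,u)}$. The first, $\chi_0$, is a bump at scale $u$. Each difference $\chi_l-\chi_{l-1}$ is a sum of two translated bumps at scale $2^{-l}u$, with uniformly bounded norms. Apply (A.5)–(A.6) to each, and use $\sum_l\psi(2^{-l}u)\le Cu$.

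Part 3 follows from (A.5) with $v=u$ and $t=\Delta$. Indeed $|g_{\theta_0,\Delta}|\le Cu/\bar h$, while $\sum_jR_j$ is bounded and has $L^1$ norm at most $CDu/\bar h$. ∎

When $r_n\to0$, $\Delta\asymp\Delta_n$ and $u\asymp u_n$, we have $D\le CD_n$. Under Assumption 1 this holds because $\bar q=1$. Under Assumption 2, take $q=\min\{\beta(1-a),(1+\beta)/2\}$, decreasing it slightly if it equals one. Direct integration then gives the three values of $D_n$ in Theorem 3.

The next lemma provides stable convergence in an arbitrary filtration.

**Lemma 3.** *In the setting of Proposition 1, let $N$ be a bounded martingale, with increment $\delta_jN$ over block $j$. Let $I_j$ be one of the $k+1$ indicators of that block. Then*
$$\sum_jE\big|E^j[I_j\,\delta_jN]\big|=o(\sqrt{\lambda_n}).$$

*Proof.* Write $I_j=1\{|Y_t-Y_s|\le u\}$. Fix $\eta,\delta\in(0,1)$ and a bump with $1_{[-1+\eta,1-\eta]}\le f\le1$. Lemma 2(1) on $[s,t]$ gives
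$$E\{I_j-f((Y_t-Y_s)/u)\}^2\le C\eta^{\bar q/2}r_n .$$
Apply Lemma 2(3) on $Q_j=(t-\delta\Delta_n,t]$, with $z=Y_s$. It gives an increment $M^j$ over $Q_j$ of a martingale with absolutely continuous bracket, such that for large $n$
$$E(I_j-M^j)^2\le(C\eta^{\bar q/2}+o(1))r_n,\qquad E(M^j)^2\le Cr_n .$$
The constant $C$ does not depend on $\eta$ or $\delta$. Since $nr_n=T\lambda_n$, Cauchy–Schwarz shows that replacing $I_j$ by $M^j$ costs at most $(C\eta^{\bar q/4}+o(1))\sqrt{\lambda_n}$.

Let $\mu$ be the absolutely continuous part of the deterministic measure $dE\langle N\rangle_t$. The singular part is carried by a Lebesgue null set, which the bracket of $M^j$ does not charge. The Kunita–Watanabe inequality therefore gives
$$\sum_jE|E^j[M^j\delta_jN]|\le C\sum_j\sqrt{r_n\mu(Q_j)}\le C\sqrt{\lambda_n\,\mu(\textstyle\bigcup_jQ_j)} .$$
The union has Lebesgue measure at most $\delta T$. Let $n\to\infty$, and then $\eta,\delta\to0$. ∎

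*Proof of Proposition 1.* Lemma 1(1) gives
$$\Pi_\theta(x)=2xp_\theta(0)+O(x^3),\qquad|\Pi_\theta(x)-\Pi_{\theta'}(x)|\le Cx|\theta-\theta'|.$$
Lemma 2(2) and $\omega(k\Delta_n)\le CD_n$ now give (A.1). Then (A.2) follows by Riemann summation, using the $L^2$ continuity of $\theta$. When $\kappa=0$, the main terms in $A_n-\rho A_n'$ cancel exactly.

We next show that the product of any two indicators in a block has $E^j$-expectation $O(r_n^2)$. For two short increments, apply Lemma 2(1) twice. For the long increment and a short one other than the last, condition on the start of the last short interval and do the same. If the long increment and the last short one are both small, then the increment over the first $k-1$ intervals is at most $(\ell+1)u_n$ in absolute value. The same argument then applies.

Fix $x\in\mathbb R^2$. Put $\tau=x/\sqrt{\lambda_n}$ if $\lambda_n\to\infty$, and $\tau=x$ otherwise. Write
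$$e^{i(\tau_1\xi_j+\tau_2\xi_j')}=1+(e^{i\tau_1}-1)\xi_j+(e^{i\tau_2}-1)\xi_j'+\zeta_j .$$
We have $|\zeta_j|\le C|\tau|^2$, and $\zeta_j=0$ unless at least two indicators equal one. Let $\phi_j$ be the $E^j$-expectation of the left side. Then
$$\sum_j\log\phi_j=(e^{i\tau_1}-1)A_n+(e^{i\tau_2}-1)A_n'+O(|\tau|^2\lambda_nr_n),\tag{A.7}$$
and the error tends to zero. The same expansion bounds the real parts of all partial sums below by $-C$. Thus
$$\mathcal E_m=\prod_{j\le m}e^{i(\tau_1\xi_j+\tau_2\xi_j')}/\phi_j$$
is a uniformly bounded martingale with $\mathcal E_0=1$.

For a bounded random variable $X$, take $N_t=E_tX$. Orthogonality of martingale increments and Lemma 3 give
$$|E[X\mathcal E_{[n/k]}]-EX|\le C\sum_jE\big|E^j[e^{i(\tau_1\xi_j+\tau_2\xi_j')}\delta_jN]\big|\le|\tau|\,o(\sqrt{\lambda_n})+C|\tau|^2r_n\sqrt n\to0 .$$
Combine this with (A.7) and (A.2). We obtain convergence of the characteristic functions, weighted by $X$, in (A.3) and in the Poisson case. This is stable convergence. Restricting the sums to a subinterval changes nothing in the argument. ∎

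### A.2. Proof of Theorem 2

Here $\gamma=2$. Put $d_n=D_n\wedge1$. Since $\lambda_n$ is bounded below, $C^{-1}\Delta_n^a\le D_n\le C\log n$ for large $n$. We use a filtration generated by $W$ and countably many independent Poisson random measures.

Call a process *simple* if, for some $K_0,\delta_0>0$, its characteristics at time $t$ are $\mathcal F_{(t-\delta_0)^+}$-measurable and it has one of the following forms.

- In case (C), it is $\int\sqrt{c^0}\,dW$, where $1/2\le c^0\le1$ and $c^0$ is $K_0$-Lipschitz.
- In case (J), it is $W$ plus symmetric bounded jumps of total intensity at most $K_0$. Here we put $c^0=1$.

Brownian motion is simple. We first modify a simple process so as to bias the statistic at one large sample size, and then superpose such modifications.

*Step 1: the modification.* Write $\Delta=\Delta_n$, $u=u_n$ and $r=r_n$. Put $\eta=\eta_0/(1\vee D_n)$, with a small constant $\eta_0$. Take $n$ so large that
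$$k\Delta<\delta_0,\qquad K_0s\le\eta\omega(s)\quad(s\le k\Delta).\tag{A.8}$$
The old characteristics on each block are then known at its start. We alter only the first interval of each block. Shift that interval to $[0,\Delta]$, and measure the modified process $Y$ from its value at time zero.

Let $s_j=2^{-j}\Delta$, $h_j=\sqrt{s_j}$ and $t_j=\Delta-s_j$. Let $J$ be the last index with $h_J\ge4u$, and let $j_0\ge1$ be a constant chosen below. Successively for $j_0\le j\le J$, on the event $B_j=\{|Y_{t_j}|\le h_j/4\}$, make the following change on the second half of $[t_j,t_{j+1}]$.

- **(C)** Subtract from $c^0$ the symmetric tent function of height $\eta\omega(s_j)$ supported on this half. This removes variance $\eta\omega(s_j)s_j/8$. The choices in Step 3 will keep $c\ge1/2$.
- **(J)** Add jumps $+h_j$ and $-h_j$, each with intensity $\eta\omega(s_j)/s_j$, using a new Poisson measure.

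The resulting process is again simple, with new constants. The change increases the modulus of continuity of $c$, or $\int(y^2\wedge s)F_t(dy)$, by at most
$$16\eta\min\{\omega(s),\omega(\Delta)\}.\tag{A.9}$$
Indeed, a tent contributes at most $\eta\omega(s_j)\min(1,8s/s_j)$, the tents have disjoint interiors, and $\omega(s)/s$ is nonincreasing. The jumps contribute $2\eta\omega(s_j)\min(1,s/s_j)$.

By (A.8), condition (A.4) holds on each block with modulus $17\eta\omega$. Since $\eta D_n\le\eta_0$, Lemma 2 applies once $\eta_0$ is small. It bounds the conditional means of both block counts by $Cr$, and gives
$$P_0(B_j)\ge C^{-1}h_j/\sqrt\Delta .\tag{A.10}$$
These constants do not depend on $K_0$ or $j_0$.

*Step 2: the bias.* Let $\Gamma_v(s,x)=P(|x+\sqrt s\,\mathcal N|\le v)$ and $\Sigma(t)=\int_t^\Delta c_s^0ds$. We telescope the conditional means of $\Gamma_u(\Sigma(t),Y_t)$ along $t_0,\dots,t_{J+1},\Delta$. Given the past, each increment is a sum of independent parts: a Gaussian variable, old jumps and new jumps. The old jumps alter the result by at most
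$$CK_0\sum_js_ju/h_j\le CK_0\Delta r .$$
Apart from them, the conditional mean changes at step $j$ only on $B_j$.

In case (C), for $|x|\le h_j/4$ and $s_j/2\le s\le s_j$,
$$-\partial_s\Gamma_u(s,x)=\int_{x-u}^{x+u}\frac{1-y^2/s}{2s}\,\frac{e^{-y^2/(2s)}}{\sqrt{2\pi s}}\,dy\ge C^{-1}u/h_j^3 .$$
The conditional mean therefore increases by at least $C^{-1}\eta\omega(s_j)u/h_j$ on $B_j$.

In case (J), the new jumps sum to a nonzero multiple of $h_j$ with probability at least $C^{-1}\eta\omega(s_j)$. The function $\Gamma_u(s_j,\cdot)$ is even and decreasing on $[0,\infty)$, and
$$\Gamma_u(s_j,h_j/4)-\Gamma_u(s_j,3h_j/4)\ge C^{-1}u/h_j .$$
The conditional mean therefore decreases by at least $C^{-1}\eta\omega(s_j)u/h_j$ on $B_j$.

Put $\Omega_n=\sum_{j=j_0}^J\omega(s_j)$. By (A.10), the total change for the first short increment is at least $C^{-1}\eta r\Omega_n$ in size. Its sign is $+$ in case (C) and $-$ in case (J). The other short increments are unaffected.

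For the long increment, telescope $\Gamma_{\ell u}(\Sigma(t)+\int_\Delta^{k\Delta}c_s^0ds,Y_t)$ instead. The variance argument is now at least $\Delta/2$, so $|\partial_s\Gamma|=\frac12|\partial_x^2\Gamma|\le Cr/\Delta$. Step $j$ removes or adds variance at most $\eta\omega(s_j)s_j$, and the added jumps are centered. The total change is thus at most $C2^{-j_0}\eta r\Omega_n$.

Fix $j_0$ so large that $\rho$ times this bound is less than half the lower bound for the short increment. For large $n$ we have $\Omega_n\ge C^{-1}D_n$, since only a bounded number of dyadic scales have been omitted. Before the modification, the conditional mean of $\xi-\rho\xi'$ was $O(r(K_0\Delta+\kappa r^2))$. Also $K_0\Delta=o(d_n)$.

Summing over blocks, we conclude the following. Along any subsequence with $\kappa r_n^2=o(d_n)$, for all sufficiently large $n$,
$$\pm(A_n-\rho A_n')\ge C^{-1}\lambda_nd_n,\qquad A_n+A_n'\le C\lambda_n .\tag{A.11}$$
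The constant $C$ does not depend on the initial simple process.

*Step 3: one process for infinitely many $n$.* Start from $Y^{(0)}=W$. Obtain $Y^{(m)}$ from $Y^{(m-1)}$ by Step 1 at a sample size $n_m$ from such a subsequence. Earlier modifications are retained as given adapted processes. Require
$$\omega(\Delta_{n_1})\le1,\qquad\omega(\Delta_{n_{m+1}})\le\tfrac12\omega(\Delta_{n_m}),\qquad\eta_0\le1/49 .$$
Then $c\ge1/2$ throughout, and $Y^{(m)}$ converges in $L^2$ to a martingale $Y$ with
$$E(Y_t-Y_t^{(m)})^2\le C\omega(\Delta_{n_{m+1}}).$$

Suppose $\Delta_{n_{m+1}}<s\le\Delta_{n_m}$. By (A.8)–(A.9), the stages before $m$, stage $m$, and the later stages contribute to the modulus at most $\eta_0\omega(s)$, $16\eta_0\omega(s)$ and $32\eta_0\omega(s)$, respectively. For $s>\Delta_{n_1}$, the total is at most $32\eta_0\omega(s)$. Thus $Y$ belongs to (C) or (J), as required.

The increments of $Y^{(m)}$ have no atoms. We can therefore choose $n_{m+1}$ so large that, at sample size $n_m$, the expected number of indicators differing between $Y$ and $Y^{(m)}$ is at most $1/m$. Their counts then agree with probability at least $1-1/m$. The corresponding values of $A_{n_m}$ and $A'_{n_m}$ differ by at most $1/m$ in $L^1$.

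*Step 4: conclusion.* Suppose $D_n\not\to0$, and use a subsequence on which $d_n$ is bounded below. For $Y^{(m)}$ at $n=n_m$, the martingale sums $U_n-A_n$ and $U_n'-A_n'$ have second moments $O(\lambda_n)$.

- If $\lambda=\infty$, (A.11) shows that $|V_{n_m}-\rho|$ stays above a positive constant with probability tending to one.
- If $\lambda<\infty$, then $U_{n_m}-\rho U_{n_m}'$ is bounded in $L^2$ and its mean stays away from zero. It cannot converge in law to the centered variable given by Theorem 1(3).

Both failures transfer to $Y$. This proves part 1, and also part 2 when $D_n\not\to0$.

Now let $D_n\to0$ and $\lambda=\infty$. Suppose that, for a fixed sign and along a subsequence,
$$\pm(A_n-\rho A_n')\ge C^{-1}\sqrt{\lambda_n}\quad\text{with probability tending to one.}\tag{A.12}$$
Then (A.3) implies $\liminf P(\pm(V_n-\rho)>0)>1/2$ along that subsequence, and the CLT fails.

If $\kappa\sqrt{\lambda_n}r_n^2\not\to0$, Brownian motion satisfies (A.12). Indeed, (2.1) without the jump term gives
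$$A_n-\rho A_n'\sim\sqrt{2/\pi}\;T\lambda_nr_n^2(\ell^2/k-1)/6 .$$
Otherwise, choose a subsequence on which $\sqrt{\lambda_n}D_n$ is bounded below. On it $\kappa r_n^2=o(d_n)$, and the process of Step 3 satisfies (A.12) by (A.11). ∎

### A.3. Proofs of Theorem 3 and the corollaries

*Proof of Theorem 3.* Proposition 1 covers the case $r_n\to0$.

For wider windows, take $\Delta=\Delta_n$ or $k\Delta_n$ and fix $x>0$. Split $[-x\bar h,x\bar h]$ into $\lceil x\rceil$ equal intervals and apply Lemma 2(2) to each. This gives
$$P_0(|Y_\Delta-Y_0|\le x\bar h)=\Pi_{\theta_0}(x)+O(\Delta^a).$$
If $r_n\to\infty$, the conditional mean of every indicator therefore tends to one uniformly. If $r_n$ is constant and $\ell=k^{1/\beta}$, then $E^j\xi_j=kE^j\xi_j'+o(1)$ uniformly, with $E^j\xi_j'$ bounded below. In both cases the centered counts are $O_P(\sqrt n)$, so $V_n\to^Pk$. ∎

*Proof of Corollary 1.* We have $\lambda_n=\alpha\Delta_n^{\varpi-3/2}$ and
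$$\omega(u_n^2)\log(\Delta_n/u_n^2)\le D_n\le\omega(\Delta_n)\log(\Delta_n/u_n^2).$$
Since $\omega$ is monotone and $u_{n+1}/u_n\to1$, $D_n\to0$ is equivalent to $\omega(s)\log(1/s)\to0$.

For $\omega(s)=s^a$,
$$\sqrt{\lambda_n}D_n\asymp\Delta_n^{a+\varpi/2-3/4},\qquad\sqrt{\lambda_n}r_n^2\asymp\Delta_n^{5\varpi/2-7/4}.$$
Now apply Theorems 1 and 2. For $\varpi\ge3/2$, Theorem 1(3) rules out the CLT. ∎

*Proof of Corollary 2.* Under Assumption 1, $\rho=1$, $\lambda_n=\log n$ and $D_n\le C\omega(\Delta_n)\log n$. Part 1 follows from Theorem 1(2).

For part 2, add $\int\sqrt{(1/m-c_t)^+}\,dW_t'$ to $Y$, where $W'$ is an independent Brownian motion. The new variance is $c\vee m^{-1}$, so Assumption 1 holds. The increments in $I$ are unchanged on $\{\inf_Ic\ge1/m\}$. Since $m$ is arbitrary, Proposition 1 shows that $Z_n(I)\to\mathcal N$ stably on $\{\inf_Ic>0\}$.

By right-continuity, on $\{\int_0^Tc_t\,dt>0\}$ some interval $[(i-1)T/m,iT/m]$ has $\inf_Ic>0$. Let $I^*$ be the first such interval in a fixed enumeration. It takes countably many values, so stable convergence gives $Z_n(I^*)\to\mathcal N$ on this event. Eventually $Z_n^*\le Z_n(I^*)$, which proves part 2.

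For part 3, if $\beta>2/3$, then $r_n\to0$, $D_n\to0$, and the ratio in Theorem 3 is $\rho=k^{1/\beta-1/2}>1$. If $\beta\le2/3$, then $r_n\to\infty$. Put $\bar r_n=r_n\wedge1$. By (A.1) and the proof of Theorem 3, for large $n$,
$$E^j(\xi_j-\xi_j')\ge C^{-1}\bar r_n,\qquad E^j(\xi_j+\xi_j')\le C\bar r_n .$$
If $I$ contains $B$ blocks, Chebyshev's inequality gives $Z_n(I)\ge C^{-1}\sqrt{B\bar r_n}$ with probability at least $1-C/(B\bar r_n)$. Here $B\ge C^{-1}n/\log n$, and $n\bar r_n$ grows at least as a positive power of $n$. A union bound over the at most $\log^2n$ intervals proves the claim for $Z_n^*$. The interval $[0,T]$ gives the claim for $Z_n$. ∎
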